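# The Distance Squared Function off the Cut Locus: A Proof without Focal Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed submanifold of a complete Riemannian manifold $M$. Basu and Prasad proved that the squared distance from $N$ is Morse–Bott on $M-\mathrm{Cu}(N)$ and that its gradient flow deforms this set to $N$. We give a short proof from the implicit function theorem and three basic facts about geodesics. It uses no Jacobi fields, focal points, tubular neighbourhoods or Fermi coordinates, and $N$ need not be compact. The Thom space description of $M/\mathrm{Cu}(N)$ and the equivariance of the cut locus follow quickly.

## 1 Introduction

A submanifold $N$ of a complete Riemannian manifold $M$ determines a distance function $d_N=d(N,\cdot)$. A geodesic leaving $N$ orthogonally realizes this distance for a while and may then cease to do so. The points where this happens form the cut locus $\mathrm{Cu}(N)$. The main theorem of the thesis [Prasad, 2023, Theorem A], which also appears in [Basu and Prasad, 2023], describes $d_N^2$ away from these points. Our purpose is to prove it with much less machinery.

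### 1.1 A survey of earlier proofs

The difficulty is to show that $M-\mathrm{Cu}(N)$ is open and that $d_N^2$ is smooth on it. The classical argument has four stages.

1. Jacobi fields and the second variation formula show that a geodesic does not minimize the distance from $N$ beyond a focal point.
2. Every cut point is shown to be a first focal point or the end of two minimizing geodesics.
3. This dichotomy gives the continuity of the cut time, so that the normal exponential map is a diffeomorphism from an open set onto $M-\mathrm{Cu}(N)$.
4. Fermi coordinates on a tubular neighbourhood handle the points of $N$.

The thesis takes this route and quotes the first stage from [Sakai, 1996]. The same route underlies [Mantegazza and Mennucci, 2003, §4], and the extension to Finsler manifolds and noncompact $N$ in [Bhowmick and Prasad, 2023]. For Euclidean space there are direct treatments, such as [Foote, 1984] and [Leobacher and Steinicke, 2018].

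Optimal control offers a second route. In [Cannarsa and Frankowska, 2014] and [Cannarsa et al., 2015, §4.3], a second order lower bound on a value function yields local smoothness. These proofs still exclude conjugate times, using the linearized Hamiltonian flow and its Riccati equation. For the relation between such lower bounds and cut points, see also [Cannarsa et al., 2026].

The work closest to our method is [Albano et al., 2019, §§3–4]; see also [Bernard, 2012]. There, minimality at a later time supplies a second order lower bound, and the convexity of the short time action overcomes such a bound. The conclusions concern characteristics and short time $C^{1,1}$ regularity. Both ideas are used below.

### 1.2 Overview of results

Throughout, $(M,g)$ is a connected, complete, smooth Riemannian manifold. The submanifold $N$ is nonempty, smooth, embedded and closed as a subset. Neither has boundary, and we set aside the trivial case $N=M$. We write $f=d_N^2$.

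**Theorem A** (Basu–Prasad). *The set $M-\mathrm{Cu}(N)$ is open, and the restriction of $f$ to it is a smooth Morse–Bott function with critical set $N$. The flow of $-\nabla f$ exists on this set for all $t\ge 0$. After the change of time $s=e^{-2t}$, it extends to a smooth strong deformation retraction of $M-\mathrm{Cu}(N)$ onto $N$.*

We work with the set

$$\Omega=\{q\in M: f\text{ is smooth on a neighbourhood of }q\},$$

which is open by definition, and identify it afterwards.

**Theorem B.** *We have $\Omega=M-\mathrm{Cu}(N)$.*

Both statements are known. Our contribution is the proof of Proposition 3.3, which to our knowledge has not appeared before. It carries smoothness along a minimizing geodesic by applying the Hopf–Lax formula at two times and subtracting the two Hessians, so that the unknown Hessian of $f$ cancels. None of the four stages above is needed, and no linearized flow takes their place. The conclusion of the third stage becomes a corollary.

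### 1.3 Outline

Section 2 lists the background and gives an example. Section 3 proves Theorems A and B. Section 4, on which these proofs do not depend, deduces Theorems C and E of the thesis.

## 2 Preliminaries

### 2.1 The Riemannian distance

We use the following facts [do Carmo, 1992, Chapters 3 and 7]. Their proofs involve neither curvature nor Jacobi fields.

**(R1)** (Hopf–Rinow.) Closed bounded subsets of $M$ are compact, $\exp$ is defined and smooth on $TM$, and any two points are joined by a minimizing geodesic.

**(R2)** A piecewise $C^1$ unit speed path whose length equals the distance between its ends is a geodesic.

**(R3)** Each $q\in M$ has an open neighbourhood $W$ such that $d^2$ is smooth on $W\times W$. Moreover, $d(q,\exp_qv)=|v|$ for small $v$, and hence $\operatorname{Hess}_q d^2(\cdot,q)=2g_q$.

Here $\operatorname{Hess}$ is the covariant Hessian. At a critical point it is the usual Hessian in any chart.

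### 2.2 Morse–Bott functions

**Definition 2.1.** A smooth function is *Morse–Bott* if each component of its critical set is a submanifold, on whose normal spaces the Hessian is non-degenerate.

### 2.3 Cut locus of a submanifold

**Definition 2.2.** An *$N$-geodesic* is a unit speed geodesic $\gamma:[0,\ell]\to M$, with $\ell>0$, such that $\gamma(0)\in N$ and $d_N(\gamma(\ell))=\ell$. The *cut locus* $\mathrm{Cu}(N)$ consists of the end points $\gamma(\ell)$ of those $N$-geodesics that do not extend to longer $N$-geodesics.

By (R1), every point of $M-N$ is the end of an $N$-geodesic. Since $d_N$ is $1$-Lipschitz, an $N$-geodesic satisfies $d_N(\gamma(t))=t$ for all $t$, so its initial segments are $N$-geodesics. We use (R2) in the following form.

**(R2′)** A piecewise $C^1$ unit speed path $\sigma:[0,\ell]\to M$ with $\sigma(0)\in N$ and $d_N(\sigma(\ell))=\ell>0$ is an $N$-geodesic.

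### 2.4 A motivating example

Let $N$ be the unit circle in $\mathbb R^2$, so that $f(y)=(1-|y|)^2$. The $N$-geodesic $\gamma(t)=(1-t,0)$ reaches the cut locus at $t=1$. For $0<a<t\le1$, the function

$$y\longmapsto \frac{f(y)}{a}+\frac{|y-\gamma(t)|^2}{t-a}$$

has a minimum at $\gamma(a)$. Its second derivative there, in the direction perpendicular to $\gamma$, is

$$-\frac{2}{1-a}+\frac{2}{t-a}.$$

Only the first term depends on $N$, and the second is strictly decreasing in $t$. So nonnegativity at one time forces positivity at every earlier time, whatever the first term is. The general proof rests on this observation.

## 3 Geometry and topology off the cut locus

### 3.1 Regularity of the distance squared function

We begin with a standard consequence of the implicit function theorem.

**Lemma 3.1.** *Let $S$ be $N$ or $M$, and let $h:S\to[0,\infty)$ be continuous. For $y\in S$ and $x\in M$, put*

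$$\Phi(y,x)=h(y)+d^2(y,x),\qquad m(x)=\min_{y\in S}\Phi(y,x).$$

*Suppose that $\Phi(\cdot,q)$ has a unique minimum point $p$, that $\Phi$ is smooth near $(p,q)$, and that the Hessian of $\Phi(\cdot,q)$ at $p$ is positive definite. Then $m$ is smooth near $q$.*

*Proof.* The minima exist by (R1). Apply the implicit function theorem to $\partial_y\Phi=0$. It gives open neighbourhoods $U$ of $q$ in $M$ and $V$ of $p$ in $S$, and a smooth map $Y:U\to V$, such that $Y(x)$ is the only critical point of $\Phi(\cdot,x)$ in $V$.

Let $x_i\to q$, and let $y_i$ minimize $\Phi(\cdot,x_i)$. Then

$$d^2(y_i,x_i)\le\Phi(y_i,x_i)\le\Phi(p,x_i)\longrightarrow\Phi(p,q).$$

Thus $(y_i)$ is bounded, and each of its accumulation points lies in $S$ and minimizes $\Phi(\cdot,q)$. By (R1) and uniqueness, $y_i\to p$. So for $x$ near $q$ every minimum point of $\Phi(\cdot,x)$ lies in $V$, and $m(x)=\Phi(Y(x),x)$. ∎

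The next lemma is the classical Hopf–Lax formula for $f$. For $0<a<t$, define

$$E_{a,t}(y,x)=\frac{f(y)}{a}+\frac{d^2(y,x)}{t-a}.$$

**Lemma 3.2.** *For every $x\in M$ we have $\min_{y\in M}E_{a,t}(y,x)=f(x)/t$. If $\gamma:[0,\ell]\to M$ is an $N$-geodesic and $t<\ell$, then $\gamma(a)$ is the unique minimum point of $E_{a,t}(\cdot,\gamma(t))$.*

*Proof.* The triangle and Cauchy–Schwarz inequalities give

$$f(x)\le\big(d_N(y)+d(y,x)\big)^2\le t\,E_{a,t}(y,x).$$

Equality holds throughout exactly when

$$d_N(y)=\frac at\,d_N(x),\qquad d(y,x)=\frac{t-a}{t}\,d_N(x).$$

Any $N$-geodesic ending at $x$ contains such a point $y$, and if $x\in N$ we take $y=x$. This proves the formula.

Now let $y$ be a minimum point for $x=\gamma(t)$, so that $d_N(y)=a$ and $d(y,\gamma(t))=t-a$. Follow an $N$-geodesic to $y$, then a minimizing geodesic to $\gamma(t)$, and then $\gamma|_{[t,\ell]}$. This path has length $\ell$, so it is a geodesic by (R2′). It agrees with $\gamma$ on $[t,\ell]$, hence everywhere. Therefore $y=\gamma(a)$. ∎

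We come to the main step.

**Proposition 3.3.** *The set $\Omega$ contains $N$. It also contains $\gamma([0,\ell))$ for every $N$-geodesic $\gamma:[0,\ell]\to M$.*

*Proof.* For $p\in N$, the function $d^2(\cdot,p)|_N$ has $p$ as its unique minimum point, with Hessian $2g|_{T_pN}$ by (R3). Lemma 3.1 with $S=N$, $h=0$ and $q=p$ gives $p\in\Omega$.

Suppose the second assertion fails for $\gamma$. Since $\Omega$ is open and contains $\gamma(0)$, there is a first time $b\in(0,\ell)$ with $\gamma(b)\notin\Omega$. Choose a neighbourhood $W$ of $\gamma(b)$ as in (R3), and fix $c\in(b,\ell)$ with $\gamma(c)\in W$.

For $a<b$ close to $b$, the point $\gamma(a)$ lies in $\Omega\cap W$. We may therefore form the Hessians

$$Q_t=\operatorname{Hess}_{\gamma(a)}E_{a,t}(\cdot,\gamma(t)),\qquad t\in\{b,c\}.$$

By Lemma 3.2, $Q_c$ is a Hessian at a minimum point, so $Q_c\ge0$. The Hessian of $f$ cancels in $Q_b-Q_c$. Hence, as quadratic forms,

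$$
\begin{aligned}
(b-a)\,Q_b&\ \ge\ (b-a)(Q_b-Q_c)\\
&\ =\ \operatorname{Hess}_{\gamma(a)}d^2(\cdot,\gamma(b))-\frac{b-a}{c-a}\,\operatorname{Hess}_{\gamma(a)}d^2(\cdot,\gamma(c)).
\end{aligned}
$$

The functions $d^2(\cdot,\gamma(b))$ and $d^2(\cdot,\gamma(c))$ are smooth on $W$ and do not depend on $a$. As $a\uparrow b$, the last line therefore tends to $2g_{\gamma(b)}$, by (R3). So we can fix $a$ for which $Q_b$ is positive definite.

Apply Lemma 3.1 with $S=M$, $h=\frac{b-a}{a}f$, $p=\gamma(a)$ and $q=\gamma(b)$. Here $\Phi=(b-a)E_{a,b}$ is smooth on $(\Omega\cap W)\times W$. Lemma 3.2 shows that $p$ is the unique minimum point and that $m=\frac{b-a}{b}f$. We conclude that $f$ is smooth near $\gamma(b)$, a contradiction. ∎

**Remark 3.4.** The inequality $Q_b>Q_c$ plays the part that monotonicity of the index plays in Morse's theory of broken geodesics [Milnor, 1963, §15]. One break point suffices here because $f$ already records everything before it.

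### 3.2 Characterization of $\mathrm{Cu}(N)$

The function $d_N=\sqrt f$ is smooth on the open set $\Omega-N$. Let $\gamma:[0,\ell]\to M$ be any $N$-geodesic ending at a point $q\in\Omega$. We have $|\nabla d_N(q)|\le1$ because $d_N$ is $1$-Lipschitz, and $\langle\nabla d_N(q),\gamma'(\ell)\rangle=1$ because $d_N(\gamma(t))=t$. Hence

$$\nabla d_N(q)=\gamma'(\ell),\qquad \nabla f(q)=2\ell\,\gamma'(\ell).\tag{1}$$

In particular, $\nabla d_N$ is a unit vector field on $\Omega-N$.

*Proof of Theorem B.* A point outside $\mathrm{Cu}(N)$ either lies in $N$ or is the end of an $N$-geodesic that extends to a longer one. In both cases it lies in $\Omega$, by Proposition 3.3.

Conversely, let $q\in\Omega$, and let $\gamma:[0,\ell]\to M$ be any $N$-geodesic ending at $q$. Continue $\gamma$ for a short time $\varepsilon$ along the integral curve of $\nabla d_N$ through $q$. This curve has unit speed, and $d_N$ grows along it at unit rate. By (R2′), the resulting path on $[0,\ell+\varepsilon]$ is an $N$-geodesic extending $\gamma$. Thus $q\notin\mathrm{Cu}(N)$. ∎

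### 3.3 The Morse–Bott flow

The flow lines below are those found by Basu and Prasad. The formula for the nearest point map $R_0$ appears in [Mantegazza and Mennucci, 2003, §3]. The resulting description of the Hessian is familiar in Euclidean space; see [Ambrosio and Soner, 1996].

*Proof of Theorem A.* By Theorem B, the set $M-\mathrm{Cu}(N)=\Omega$ is open and $f$ is smooth on it. The gradient of $f$ vanishes on $N$, where $f$ is minimal, and by (1) it vanishes nowhere else.

*The deformation.* Define a smooth map $R:[0,1]\times\Omega\to M$ by

$$R_s(q)=\exp_q\Big(-\frac{1-s}{2}\,\nabla f(q)\Big).$$

Each $R_s$ fixes $N$ pointwise, and $R_1$ is the identity. If $\gamma:[0,\ell]\to M$ is an $N$-geodesic ending at $q\in\Omega-N$, then (1) gives

$$R_s(q)=\gamma(s\ell).\tag{2}$$

So $R_0(\Omega)=N$, and $R$ takes values in $\Omega$ by Proposition 3.3. Thus $R$ is a strong deformation retraction of $\Omega$ onto $N$.

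*The flow.* Put $\eta(t)=R_{e^{-2t}}(q)=\gamma(e^{-2t}\ell)$ for $t\ge0$. Applying (1) to the initial segments of $\gamma$, we get

$$\eta'(t)=-2e^{-2t}\ell\,\gamma'(e^{-2t}\ell)=-\nabla f(\eta(t)).$$

Since the points of $N$ are stationary, $R_{e^{-2t}}$ is the flow of $-\nabla f$ on all of $\Omega$.

*The Hessian.* Let $p\in N$ and $v\in T_pM$. We have $\nabla f(p)=0$, $\exp_x0=x$ for all $x$, and $d(\exp_p)_0=\mathrm{id}$. The chain rule therefore gives

$$d(R_0)_p\,v=v-\tfrac12\nabla_v\nabla f.$$

This vector is tangent to $N$, because $R_0$ maps into $N$. Taking its inner product with any $w\in(T_pN)^\perp$ yields

$$\operatorname{Hess}_pf(v,w)=2\langle v,w\rangle.$$

So the Hessian equals $2g$ on the normal space, and $f$ is Morse–Bott. ∎

**Remark 3.5.** The proof also applies when $N$ is only $C^k$, with $k\ge2$, if $\Omega$ is defined as the set where $f$ is locally $C^k$. In Lemma 3.1 the map $Y$ is then $C^{k-1}$, but $dm_x=\partial_x\Phi(Y(x),x)$ is also $C^{k-1}$, so $m$ is $C^k$. The remaining steps use only two derivatives of $f$. Thus $f$ is $C^k$ on $M-\mathrm{Cu}(N)$, and $R$ is $C^{k-1}$.

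## 4 Applications

### 4.1 The Thom space

Let $\nu$ be the normal bundle of $N$, with unit sphere bundle $S(\nu)$ and unit disk bundle $D(\nu)$. By the first variation formula, $N$-geodesics leave $N$ orthogonally. The *cut time* of $u\in S(\nu)$ is

$$\rho(u)=\sup\{t\ge0: d_N(\exp(tu))=t\}.$$

For real $t>0$, the geodesic $\gamma_u(\tau)=\exp(\tau u)$ is an $N$-geodesic on $[0,t]$ exactly when $t\le\rho(u)$.

**Proposition 4.1.** *The function $\rho$ takes values in $(0,\infty]$ and is continuous. The set*

$$\mathcal U=\{tu:u\in S(\nu),\ 0\le t<\rho(u)\}$$

*is open in $\nu$, and $\exp$ maps it diffeomorphically onto $M-\mathrm{Cu}(N)$.*

*Proof.* For $q\in\Omega$, put $\Lambda(q)=\partial_sR_s(q)|_{s=0}$. This is $0_q$ if $q\in N$, and otherwise it is $\ell\gamma'(0)$ in the notation of (2). So $\Lambda:\Omega\to\nu$ is smooth and $\exp\circ\Lambda=\mathrm{id}$. Since $\dim\nu=\dim M$, the map $\Lambda$ is a diffeomorphism onto an open subset of $\nu$. This subset contains the zero section.

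For $t>0$, we have $tu\in\Lambda(\Omega)$ exactly when $\gamma_u|_{[0,t]}$ is an $N$-geodesic ending in $\Omega$. By Proposition 3.3 and Theorem B, this is equivalent to $t<\rho(u)$. Hence $\rho>0$ and $\Lambda(\Omega)=\mathcal U$.

Finally, for each $t>0$ the set $\{\rho>t\}=\{u:tu\in\mathcal U\}$ is open, and the set $\{\rho\ge t\}=\{u:d_N(\exp(tu))=t\}$ is closed. So $\rho$ is continuous. ∎

**Corollary 4.2** ([Prasad, 2023, Theorem C]). *If $M$ is compact, the map $tu\mapsto\exp(t\rho(u)u)$, for $u\in S(\nu)$ and $0\le t\le1$, induces a homeomorphism*

$$D(\nu)/S(\nu)\cong M/\mathrm{Cu}(N).$$

*Proof.* The function $\rho$ is continuous and bounded, so the map is continuous on $D(\nu)$. It sends $S(\nu)$ onto $\mathrm{Cu}(N)$, and by Proposition 4.1 it sends $D(\nu)-S(\nu)$ bijectively onto $M-\mathrm{Cu}(N)$. The induced map is a continuous bijection with compact domain. Its target is Hausdorff because $\mathrm{Cu}(N)$ is closed. ∎

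### 4.2 Equivariant cut locus

Let a compact Lie group $G$ act smoothly, freely and isometrically on $M$, preserving $N$. Then $\pi:M\to M/G$ is a principal bundle, and $N/G$ is a closed embedded submanifold. Give $M/G$ the metric for which $\pi$ is a Riemannian submersion.

**Corollary 4.3** ([Prasad, 2023, Theorem E], stated there for compact $M$). *We have $\mathrm{Cu}(N)=\pi^{-1}(\mathrm{Cu}(N/G))$. In particular, $\mathrm{Cu}(N)/G=\mathrm{Cu}(N/G)$.*

*Proof.* Projecting a path does not increase its length, and lifting a path horizontally preserves its length. Hence $d(\pi x,\pi y)=d(x,Gy)$. It follows that $d_N^2=d_{N/G}^2\circ\pi$. It also follows that closed balls in $M/G$ are images of closed balls in $M$, so $M/G$ is complete.

The map $\pi$ has a smooth local section through every point. So $d_N^2$ is smooth near $x$ if and only if $d_{N/G}^2$ is smooth near $\pi(x)$. Now apply Theorem B to $N$ and to $N/G$. ∎
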